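\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ma}{\mathcal}
\newcommand{\s}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\lc}{\lceil}
\newcommand{\rc}{\rceil}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Upper bounds for traceability codes of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traceability codes allow a distributor of digital content to identify a traitor by nearest neighbour decoding. Blackburn, Etzion and Ng asked whether a $q$-ary $t$-traceability code of length $N$ has at most $cq^{k}$ codewords, where $k=\lc N/t^2\rc$ and $c$ depends on $N$ and $t$. Shangguan, Ma and Ge proved this for $t=3$, and Chen recently proved it for all $t$, with a constant that grows superexponentially in $N$. In this paper we remove the dependence on $N$.

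Firstly, we prove the explicit bound $\min\{2t^4q,\,t^6k\}\,q^k$, which shows that the asymptotic rate is at most $1/t^2$ over every alphabet. Secondly, as our main result, we prove the bound $c_tq^k$ for all $t\ge2$, $N$ and $q$, where $c_t$ depends only on $t$. Reed--Solomon codes are therefore optimal up to the factor $c_t$ whenever they exist. Thirdly, we show that the maximum size is exactly $q^k$ if $N\equiv1\pmod{t^2}$ and $q$ is a large prime power, and that the leading constant is larger than one if $N>t^2(k-1)+t$.
\end{abstract}

\section{Introduction}

Traitor tracing goes back to Chor, Fiat and Naor \cite{CFN}. Each user of some digital content receives a codeword, and a coalition of dishonest users may combine their codewords into a pirate word. Frameproof codes, parent-identifying codes and traceability codes give three increasing levels of protection against this attack, see \cite{SSW}. This paper deals with the last class.

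Let $F$ be an alphabet of size $q$, let $[N]=\{1,\ldots,N\}$, and let $\ma{C}\s F^N$ be a code. For two words $x,y$ we write
$$A(x,y)=\{j\in[N]:x_j=y_j\},\qquad I(x,y)=|A(x,y)|.$$
A word $w$ is a \emph{descendant} of $\ma{D}\s\ma{C}$, written $w\in desc(\ma{D})$, if for every $j$ there is an $x\in\ma{D}$ with $w_j=x_j$. For $Q\s[N]$, a \emph{$Q$-class} of $\ma{C}$ is a maximal set of codewords with the same restriction to $Q$. We put $a^+=\max\{a,0\}$.

\begin{definition}
Let $t\ge2$. A code $\ma{C}$ is a $t$-traceability code ($t$-TA code) if, whenever $\ma{D}\s\ma{C}$, $|\ma{D}|\le t$ and $w\in desc(\ma{D})$, every codeword $x$ maximizing $I(w,x)$ belongs to $\ma{D}$. The largest size of a $q$-ary $t$-TA code of length $N$ is denoted by $M_{TA}(N,q,t)$.
\end{definition}

Throughout the paper $k=\lc N/t^2\rc$. Passing to a subcode and appending constant coordinates both preserve traceability. In particular, a bound that depends on $N$ only through $k$ needs to be proved only for $N=t^2k$.

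A code of minimum distance greater than $(1-1/t^2)N$ is a $t$-TA code \cite{CFN,SSW}. Hence Reed--Solomon codes give
\begin{equation}\label{RS}
M_{TA}(N,q,t)\ge q^{k}\qquad\text{for every prime power }q\ge N.
\end{equation}
Blackburn, Etzion and Ng \cite{BEN} asked whether $M_{TA}(N,q,t)\le c(N,t)q^k$, and proved this for $t=2$. The case $t=3$ is due to Shangguan, Ma and Ge \cite{SMG}, the case $t=4$ to Chang and Hsu \cite{CH}, and the general case to Chen \cite{Chen}. These results settle the order of magnitude when $N$ is fixed and $q$ tends to infinity. It was already pointed out in \cite{SMG} that the constant for traceability codes is far larger than the constants for frameproof codes and parent-identifying codes, which are bounded in terms of $t$ alone.

The purpose of this paper is to close this gap. In Section II we prove an explicit bound whose coefficient is at most linear in $N$, and deduce that the asymptotic rate is at most $1/t^2$ for every $q$. Section III contains the main result, $M_{TA}(N,q,t)\le c_tq^k$ for all $N$ and $q$. In Section IV we study the leading constant for fixed $N$. Two open problems are given in Section V.

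\section{An explicit bound}

The known bound for general strength is the following one.

\begin{theorem}[\cite{Chen}]\label{chen}
$M_{TA}(N,q,t)\le\binom{N}{k}(N-k)!\,\big((t-1)(N-k)+1\big)^{N-k}q^k$.
\end{theorem}

For $q\le(t-1)(N-k)+1$ this is no better than the trivial bound $q^N$. Our first result has no such limitation.

\begin{theorem}\label{explicit}
For all $t\ge2$, $N$ and $q$, it holds that $M_{TA}(N,q,t)\le\min\{2t^4q,\,t^6k\}\,q^k$.
\end{theorem}

\begin{corollary}
Let $R_{TA}(q,t)=\limsup_{N\to\infty}\frac1N\log_qM_{TA}(N,q,t)$. Then $R_{TA}(q,t)\le1/t^2$ for every $q\ge2$, and $\lim_{q\to\infty}R_{TA}(q,t)=1/t^2$.
\end{corollary}

\begin{proof}
The upper bound is immediate. If $q$ is the square of a prime power, there are arbitrarily long codes of relative distance at least $\delta$ and rate at least $1-\delta-1/(\sqrt q-1)-o(1)$ \cite{TVZ}. Thus $R_{TA}(q,t)\ge1/t^2-1/(\sqrt q-1)$ for these $q$. For other $q$, use a subalphabet whose size is the largest power of $4$ not exceeding $q$.
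\end{proof}

For comparison, the rate bound inherited from parent-identifying codes \cite{AS} is about $4/t^2$.

\subsection{Proof of Theorem \ref{explicit}}

We begin with an inequality satisfied by every outsider and coalition. For sets $A_1,\ldots,A_m\s[N]$ put
$$f(A_1,\ldots,A_m)=(m+1)\Big|\bigcup_iA_i\Big|-\sum_i|A_i|.$$
Given a word $y$, we say that $x$ and $x'$ \emph{collide} at $j$ if $x_j=x'_j\ne y_j$. For words $x_1,\ldots,x_m$ put
$$\kappa_j=\sum_{b\ne y_j}\big(|\{i:x_{i,j}=b\}|-1\big)^+.$$
This is at most the number of pairs that collide at $j$. As in \cite{BEN,SMG,Chen}, we build a descendant by copying $y$ where possible and sharing out the other coordinates. The next lemma measures what collisions cost in this construction.

\begin{lemma}\label{score}
Let $\ma{C}$ be a $t$-TA code of length $N$, let $y\in\ma{C}$, and let $x_1,\ldots,x_m\in\ma{C}\sm\{y\}$ be not necessarily distinct, where $1\le m\le t$. Put $A_i=A(y,x_i)$ and $U=\bigcup_iA_i$. Then
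$$f(A_1,\ldots,A_m)-\sum_{j\notin U}\kappa_j\le N-1.$$
\end{lemma}

\begin{proof}
Suppose first that the $x_i$ are distinct and that the left side is at least $N$. Let $U'=\{j\notin U:\kappa_j>0\}$ and $H=[N]\sm(U\cup U')$. Set $w_j=y_j$ on $U$, and for $j\in U'$ let $w_j$ be a symbol that at least two of the $x_i$ have at $j$. For $v\in\{y,x_1,\ldots,x_m\}$, let $a_v$ be the number of agreements of $v$ with $w$ on $U\cup U'$. Then $a_y=|U|$ and $\sum_va_v\le|U|+\sum_i|A_i|+\sum_{j\in U'}(\kappa_j+1)$. If $z$ maximizes $a_v$, it follows that
$$\sum_v(a_z-a_v)\ge\sum_v(a_y-a_v)\ge N-|U|-|U'|=|H|.$$
So we can share out $H$ among the words $v\ne z$, giving at most $a_z-a_v$ coordinates to $v$, and let $w$ copy $v$ there. At a coordinate of $H$ the $m+1$ words have distinct symbols, so $I(w,v)\le I(w,z)$ for all $v$. Outside $H$, the symbol $w_j$ belongs to at least two of the $m+1$ words. Hence $w$ is a descendant of the $m$ words other than $z$, a contradiction.

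Now suppose that a word is repeated, say $x_m=x_1$. Removing $x_m$ lowers the left side by $|U|-|A_1|-(N-|U|)$, so by induction it suffices to show that this number is not positive. Let $w$ equal $y$ on $U$ and $x_1$ elsewhere. If the number is positive, then $I(w,y)>I(w,x_1)$. Since $w\in desc(\{y,x_1\})$, the codeword nearest to $w$ is $y$. This is impossible because $w\in desc(\{x_1,\ldots,x_m\})$.
\end{proof}

Let $Q_1,\ldots,Q_{t^2}$ be disjoint $r$-subsets of $[N]$, which we call \emph{blocks}, and let $A_i\supseteq Q_i$ for each $i$. From now on $S$ denotes a $t$-subset of $[t^2]$. Put $O_S=[N]\sm\bigcup_{i\in S}Q_i$ and $e_j=|\{i\in S:j\in A_i\}|$. Define $G_j^S=t-e_j$ if $e_j\ge1$, and $G_j^S=0$ if $e_j=0$.

\begin{lemma}\label{blocks}
If $S$ is chosen uniformly at random, then
$$\E_S f(A_i:i\in S)\ge t^2r+\Big(1+\frac1t\Big)\E_S\sum_{j\in O_S}G_j^S.$$
\end{lemma}

\begin{proof}
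A coordinate $j$ contributes $t+1-e_j$ to $f$ if $e_j\ge1$, and $0$ otherwise. Write this contribution as $t-(e_j-1)$ for the $tr$ coordinates outside $O_S$, and as $e_j/t+(1+1/t)G_j^S$ for $j\in O_S$. It remains to check that $\sum_{j\in O_S}e_j/t-\sum_{j\notin O_S}(e_j-1)$ has nonnegative mean. This is a sum over the pairs $(i,j)$ with $i\in S$ and $j\in A_i\sm Q_i$, where a pair counts $1/t$ if $j\in O_S$ and $-1$ otherwise. Given $i\in S$, the second case has probability at most $(t-1)/(t^2-1)=1/(t+1)$. So each pair has nonnegative mean.
\end{proof}

We apply these lemmas to the following \emph{sampling experiment}. Given a $t$-TA code $\ma{C}$, the blocks, and an integer $n_0\ge2$, repeatedly delete any $Q_i$-class with fewer than $n_0$ words (compare \cite{AS,SMG}). Each of the $t^2q^r$ restrictions to a block causes at most one deletion, so fewer than $t^2n_0q^r$ words are lost. Suppose that the remaining code $\ma{C}'$ is not empty. Choose $y\in\ma{C}'$ uniformly. Then, independently for each $i\in[t^2]$, choose $x_i$ uniformly among the other words in the $Q_i$-class of $y$ in $\ma{C}'$. Let $A_i=A(y,x_i)$, and let $\kappa_j^S$ be the value of $\kappa_j$ for the words $x_i$, $i\in S$. Lemmas \ref{score} and \ref{blocks} give
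\begin{equation}\label{master}
N-1\ge t^2r+\E_S\sum_{j\in O_S}\Big(\Big(1+\frac1t\Big)\E G_j^S-\E\kappa_j^S\Big).
\end{equation}
The key point is that, at every coordinate, the agreements with $y$ pay for the collisions.

\begin{lemma}\label{coordinate}
Fix $S$ and $j$ in the sampling experiment.
\begin{enumerate}
\item[1)] $\E\kappa_j^S\le\E G_j^S+t(t-1)/(n_0-1)$.
\item[2)] If $n_0\ge2t^2q$, then $\E\kappa_j^S\le(1+\frac1{2t})\E G_j^S$.
\item[3)] Let $n_0\ge2t^2q$ and $i\in S$, and let $x_i'$ be a second copy of $x_i$, independent of it given $y$. Then the probability that exactly two of $y,x_i,x_i'$ agree at $j$ is at most $4\E G_j^S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(p)=1-(1-p)^{t-1}$. On $[0,1]$ we have $\psi(p)\ge p$ and $0\le\psi'\le t-1$. Put $\pi_i(b)=\Pr[x_{i,j}=b\mid y]$ and $p_i=\pi_i(y_j)$, and define
$$\gamma_i=\E\big[(1-p_i)\psi(p_i)\big],\qquad\gamma_i'=\E\sum_{b\ne y_j}\pi_i(b)\psi(\pi_i(b)).$$
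By the inequality of arithmetic and geometric means,
$$\E[G_j^S\mid y]=\sum_{i\in S}(1-p_i)-t\prod_{i\in S}(1-p_i)\ge\sum_{i\in S}\big((1-p_i)-(1-p_i)^t\big).$$
Hence $\E G_j^S\ge\sum_{i\in S}\gamma_i$. Next, if $X$ counts how many of $t$ independent events with probabilities $u_1\le\cdots\le u_t$ occur, then
$$\E(X-1)^+=\E X-\Pr[X\ge1]=\sum_iu_i\Big(1-\prod_{l<i}(1-u_l)\Big)\le\sum_iu_i\psi(u_i).$$
Applying this to each symbol $b\ne y_j$ gives $\E\kappa_j^S\le\sum_{i\in S}\gamma_i'$.

To compare $\gamma_i$ with $\gamma_i'$, condition on the $Q_i$-class of $y$. Suppose that it has $n$ words, of which $m_b$ have the symbol $b$ at $j$. Put $\omega_b=\frac{m_b(n-m_b)}{n(n-1)}$, so that $\sum_b\omega_b\le1$. The conditional values of $\gamma_i$ and $\gamma_i'$ are
$$\sum_b\omega_b\,\psi\Big(\frac{m_b-1}{n-1}\Big)\qquad\text{and}\qquad\sum_b\omega_b\,\psi\Big(\frac{m_b}{n-1}\Big),$$
where only the terms with $0<m_b<n$ matter. They differ by at most $\frac{t-1}{n-1}\sum_b\omega_b$, which proves 1).

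For $b\ne b'$, the difference $\omega_b-\omega_{b'}$ is a positive multiple of $(m_b-m_{b'})(n-m_b-m_{b'})$. So the sequences $(\omega_b)$ and $(m_b)$ are similarly ordered, and Chebyshev's sum inequality gives $\sum_b\omega_bm_b\ge\frac nq\sum_b\omega_b$. Since $\psi(p)\ge p$, the conditional value of $\gamma_i$ is at least $\frac{n/q-1}{n-1}\sum_b\omega_b$. If $n_0\ge2t^2q$, then $n/q-1\ge2t(t-1)$, and therefore $\gamma_i'\le(1+\frac1{2t})\gamma_i$. This proves 2). Finally, the probability in 3) equals $2\E[p_i(1-p_i)]+\E\sum_{b\ne y_j}\pi_i(b)^2\le2\gamma_i+\gamma_i'\le4\gamma_i$.
\end{proof}

\begin{proof}[\bf{Proof of Theorem \ref{explicit}}]
Assume that $N=t^2k$, and take $r=k$ and $n_0=\min\{2t^2q,t^4k\}$. If $|\ma{C}|>t^2n_0q^k$, then $\ma{C}'$ is not empty. If $n_0=2t^2q$, then \eqref{master} and Lemma \ref{coordinate} give $N-1\ge N$. If $n_0=t^4k$, then, since $|O_S|=t(t-1)k$, they give
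$$N-1\ge N-\frac{t^2(t-1)^2k}{t^4k-1}>N-1.$$
Both conclusions are false.
\end{proof}

\section{A constant independent of the code length}

A $t$-frameproof code has at most $tq^{\lc N/t\rc}$ codewords \cite{Bl}, and a $t$-parent-identifying code has at most $uq^{\lc N/u\rc}$ codewords, where $u=\lfloor(t/2+1)^2\rfloor-1$ \cite{AS}. Our main result is a bound of the same form for traceability codes.

\begin{theorem}\label{main}
For every $t\ge2$ there is a constant $c_t$ such that $M_{TA}(N,q,t)\le c_tq^{\lc N/t^2\rc}$ for all $N$ and $q$.
\end{theorem}

Together with \eqref{RS}, this determines $M_{TA}(N,q,t)$ up to the factor $c_t$ for all $N$ and all prime powers $q\ge N$.

\subsection{Proof of Theorem \ref{main}}

Chen \cite{Chen} avoids collisions by choosing the coalition from sunflowers inside the classes of $k$-sets, and the sunflower lemma requires very large classes. We work inside the classes of $(k-1)$-sets and find a weaker structure, which supplies $\delta\ge1$ further agreements at the price of about $\delta$ collisions.

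\begin{definition}
Let $R$ be a positive integer. A code $\ma{K}$ of length $\ell$ is \emph{$R$-tame} if every $y\in\ma{K}$ satisfies
$$\sum_{x\in\ma{K}:\ I(x,y)>R}I(x,y)\le2\ell,$$
where $x=y$ is allowed in the sum. An \emph{$\varepsilon$-flower} in such a code consists of a centre $y\in\ma{K}$, a set $Z$ of at most $R$ coordinates, an integer $1\le\delta\le R$ and a probability distribution $\rho$ on $\ma{K}\sm\{y\}$, such that for independent samples $x,x'$ from $\rho$:
\begin{enumerate}
\item[(F1)] always $Z\s A(y,x)$, and $P(x):=A(y,x)\sm Z$ has exactly $\delta$ elements;
\item[(F2)] $\Pr[x_j=b]\le\varepsilon$ for all $j\notin Z$ and $b\in F$;
\item[(F3)] $\E\big(|A(x,x')\sm Z|-\delta\big)^+\le\varepsilon$.
\end{enumerate}
\end{definition}

Subcodes of $R$-tame codes are $R$-tame. The proof of the next lemma twice uses the familiar step of restricting to a popular element, as in proofs of the sunflower lemma \cite{ER,ALWZ}.

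\begin{lemma}\label{flower}
For all $R$ and $\varepsilon>0$ there is an $L$ such that, for every $q$, every $R$-tame $q$-ary code of length at least $L$ with at least $Lq$ words contains an $\varepsilon$-flower.
\end{lemma}

\begin{proof}
It suffices to take a sequence of $R$-tame codes $\ma{K}$ with $\ell\to\infty$ and $|\ma{K}|/q\to\infty$, and to find $o(1)$-flowers along a subsequence. Choose integers $m\to\infty$ with $m\le\ell$ and $m^{R+2}q=o(|\ma{K}|)$. We call a pair $(j,b)$ a \emph{letter}, and say that $x$ uses it if $x_j=b$.

Any set of at least $m^{R+2}$ words contains a subset $\ma{H}$ with $|\ma{H}|\ge m$ of one of the following types:
\begin{enumerate}
\item[(a)] each letter is used by all words of $\ma{H}$ or by at most $|\ma{H}|/m$ of them;
\item[(b)] the words of $\ma{H}$ all agree on some $R+1$ coordinates.
\end{enumerate}
Indeed, as long as some letter violates (a), we pass to the words using it, and after $R+1$ such steps (b) holds.

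For each coordinate $j$, divide every $\{j\}$-class into groups of these two types and fewer than $m^{R+2}$ leftover words. For each $j$ only $o(|\ma{K}|)$ words are left over, so some word $y$ is left over for only $o(\ell)$ values of $j$. If its group $\ma{H}_j$ has type (b), then at least $m$ words $x$ satisfy $j\in A(x,y)$ and $I(x,y)>R$. By tameness this happens for at most $2\ell/m$ values of $j$. Hence $\ma{H}_j$ exists and has type (a) for at least $\ell/2$ values of $j$.

Choose one of these $j$ uniformly, and then choose $x\in\ma{H}_j\sm\{y\}$ uniformly. A given word $z$ is chosen with probability at most $\frac{2I(z,y)}{\ell(m-1)}$, so $\Pr[I(x,y)>R]\le4/(m-1)$. A letter not used by $y$ is used by $x$ with probability at most $2/m$. Put $\theta=m^{-1/(2R)}$, and let $Z$ be an inclusion-maximal set with
$$\Pr[Z\s A(y,x)\text{ and }I(x,y)\le R]\ge\tfrac12\theta^{|Z|}.$$
The empty set satisfies this inequality, so $Z$ exists. We have $|Z|\le R$, so the displayed event has probability at least $\frac12m^{-1/2}$, whereas $\Pr[j\in Z]\le2R/m$. Let $\sigma$ be the law of $x$ conditioned on this event and on $j\notin Z$. It has the following properties.
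\begin{itemize}
\item Every $x$ in its support satisfies $Z\s A(y,x)$ and $1\le|A(y,x)\sm Z|\le R$.
\item Every letter with coordinate outside $Z$ has probability $o(1)$, uniformly. The bound is $O(\theta)$ for the letters of $y$, by the maximality of $Z$, and $O(m^{-1/2})$ for the other letters.
\item $\max_x\sigma(x)=O(m^{-1/2}/\ell)$.
\end{itemize}

Let $x,x'$ be independent samples from $\sigma$, and put $Y=|A(x,x')\sm Z|$. By tameness, $\E[Y\mathbf{1}_{Y>R}]\le2\ell\max_x\sigma(x)=o(1)$. Pass to a subsequence on which $\Pr[Y=i]$ converges for $0\le i\le R$, and let $\delta_0$ be the largest $i$ with a positive limit. Then $\E(Y-\delta_0)^+=o(1)$. This estimate and the bound on letters remain true if $\sigma$ is conditioned on an event whose probability is bounded away from zero.

If $\delta_0=0$, keep the centre $y$ and condition $\sigma$ on the most likely value $\delta\ge1$ of $|A(y,x)\sm Z|$. If $\delta_0\ge1$, there is a word $y'$ in the support of $\sigma$ for which the event $|A(y',x)\sm Z|=\delta_0$ has probability bounded away from zero. This event excludes $x=y'$, since $\ell>2R$. Condition on it, and take the centre $y'$ and $\delta=\delta_0$. In both cases we obtain an $o(1)$-flower.
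\end{proof}

For the rest of this section, suppose that Theorem \ref{main} fails for some $t$. Then there is a sequence of $t$-TA codes $\ma{C}$ with
$$N=t^2k,\qquad q\ge2,\qquad|\ma{C}|/q^k\to\infty.$$
By Theorem \ref{explicit} we have $k\to\infty$. Asymptotic notation refers to this sequence, and all statements concern its sufficiently late terms.

We may also assume that the minimum distance of $\ma{C}$ tends to infinity. To see this, let $d=\lfloor\sqrt k\rfloor$ and delete all codewords that are alone in their class for some $d$-set. There are at most $\binom Ndq^d\le q^k$ of them. If a remaining word $y$ differed from another codeword $x$ in at most $d$ coordinates, some word $z\ne y$ of the original code would agree with $y$ on all of them. Then $y\in desc(\{x,z\})$, which is impossible.

The next two lemmas show that most classes are tame after a few words are removed. For $y\in\ma{C}$ and a $(k-1)$-set $Q$, call $(y,Q)$ \emph{$D$-regular} if there is a distribution on the other words in the $Q$-class of $y$ such that independent samples $x,x'$ satisfy
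$$\E|A(y,x)\sm Q|\le D\qquad\text{and}\qquad\E|A(x,x')\sm Q|\le D.$$

\begin{lemma}\label{regular}
For every $\eta>0$ there is a constant $D\ge1$ such that a uniformly random pair $(y,Q)$ is $D$-regular with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Choose disjoint blocks of size $r=k-1$ uniformly at random, and run the sampling experiment with $n_0=2t^2q$. At most $2t^4q^k=o(|\ma{C}|)$ words are deleted. We have $N-t^2r=t^2$, and there are $O(1)$ sets $S$. So \eqref{master} and part 2) of Lemma \ref{coordinate} give, for every choice of the blocks,
\begin{equation}\label{bounded}
\sum_S\sum_{j\in O_S}\E\big(G_j^S+\kappa_j^S\big)=O(1).
\end{equation}

\emph{Step 1: $A_1$ meets $Q_2$ and $Q_3$ almost equally.} Call $j$ exceptional if $G_j^S+\kappa_j^S>0$ for some $S$ with $j\in O_S$. By \eqref{bounded}, the number $\Xi$ of exceptional coordinates has mean $O(1)$. Let $A_0=\bigcap_{i\in[t^2]}A_i$. Any two indices $i,l$ with $j\notin Q_i\cup Q_l$ lie in some $S$ with $j\in O_S$. So if $j$ is not exceptional, then either $j\in A_0$, or the symbol $y_j$ and the symbols $x_{i,j}$ with $j\notin Q_i$ are all distinct. In the first case $j$ contributes $1$ to the left side of Lemma \ref{score} for the words $x_i$, $i\in S$. In the second case it contributes $t$ if $j\notin O_S$, and $0$ otherwise. That lemma therefore gives
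$$t^2(k-1)+Y_S\le N-1+O(\Xi),\qquad\text{where }Y_S=|A_0|-t\sum_{i\in S}|A_0\cap Q_i|.$$
Thus $Y_S\le O(1+\Xi)$ for all $S$. The average of $Y_S$ over $S$ is $|A_0|-\sum_{i\in[t^2]}|A_0\cap Q_i|\ge0$, and so $|Y_S|=O(1+\Xi)$ for all $S$. Compare two sets $S$ that differ by exchanging the indices $2$ and $3$. Outside $Q_1$, the sets $A_1$ and $A_0$ differ only in exceptional coordinates. It follows that
\begin{equation}\label{balanced}
\E\big||A_1\cap Q_2|-|A_1\cap Q_3|\big|=O(1).
\end{equation}

\emph{Step 2: $|A_1\sm Q_1|$ is bounded in probability.} Choose $y^*$ uniformly from $\ma{C}$, and $x^*$ uniformly from the whole $Q_1$-class of $y^*$ in $\ma{C}$. Each of these words is uniform on $\ma{C}$, and $\Pr[x^*=y^*]\le q^{k-1}/|\ma{C}|$. So with probability $1-o(1)$ they are distinct words of $\ma{C}'$. Given the blocks, each such pair is at least as likely for $(y,x_1)$ as for $(y^*,x^*)$. The laws of the two pairs, jointly with the blocks, are therefore at total variation distance $o(1)$. Put $A^*=A(y^*,x^*)\sm Q_1$. By \eqref{balanced}, $\Delta=|A^*\cap Q_2|-|A^*\cap Q_3|$ is bounded in probability.

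Given $Q_1,y^*,x^*$, we can generate $Q_2$ and $Q_3$ by choosing $k-1$ random disjoint pairs in $[N]\sm Q_1$ and splitting each pair by a fair coin. These pairs cover a proportion of $[N]\sm Q_1$ that is bounded away from zero. So if the sizes of $A^*$ and of its complement in $[N]\sm Q_1$ both tend to infinity, then the number of pairs with exactly one element in $A^*$ tends to infinity in probability. Since $\Delta$ is a sum of that many independent signs, $|\Delta|$ then tends to infinity in probability as well. For $x^*\ne y^*$, the size of the complement is at least the minimum distance, which tends to infinity. Hence $|A^*|$ is bounded in probability, and so is $|A_1\sm Q_1|$.

\emph{Step 3: the conditional expectations.} Let $x_1'$ be a second copy of $x_1$, and let $\Theta$ count the coordinates where exactly two of $y,x_1,x_1'$ agree. By part 3) of Lemma \ref{coordinate} and \eqref{bounded}, $\E\Theta=O(1)$. Both $|A(y,x_1')\sm Q_1|$ and $|A(x_1,x_1')\sm Q_1|$ differ from $|A_1\sm Q_1|$ by at most $\Theta$. Let $\mu$ and $\mu'$ be their respective expectations given $y$ and the blocks. Then
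$$\E\big|\mu-|A_1\sm Q_1|\big|\le\E\Theta\qquad\text{and}\qquad\E|\mu'-\mu|\le\E\Theta.$$
By Step 2, $\mu$ and $\mu'$ are bounded in probability. The pair $(y,Q_1)$ is $\max\{\mu,\mu'\}$-regular, and its law is within $o(1)$ of uniform. The lemma follows.
\end{proof}

\begin{lemma}\label{tame}
For every $\eta>0$ there is a constant $R$ with the following property. To each $(k-1)$-set $Q$ one can assign a subcode $\ma{C}_Q\s\ma{C}$, so that the average of $|\ma{C}_Q|$ is at least $(1-\eta)|\ma{C}|$ and every $Q$-class of $\ma{C}_Q$ is $R$-tame after the coordinates in $Q$ are removed.
\end{lemma}

\begin{proof}
Take $D$ from Lemma \ref{regular} with $\eta/t^2$ in place of $\eta$. Let $\ma{C}_Q$ consist of the words $y$ for which $Q_1=Q$ extends to disjoint $(k-1)$-sets $Q_1,\ldots,Q_{t^2}$ with $(y,Q_i)$ being $D$-regular for all $i\ge2$. A random extension and the union bound give the claim about the average size.

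Fix $y\in\ma{C}_Q$ and such an extension. Let $x_1=x\ne y$ be any codeword agreeing with $y$ on $Q$, and put $J=A(y,x)\sm Q$. For $i\ge2$, choose $x_i$ independently from the distribution given by regularity, and let $S$ be a uniformly random $t$-set containing $1$. With $A_i=A(y,x_i)$ we have
$$f(A_i:i\in S)\ge t^2(k-1)+(t+1)|J\cap O_S|-|J|-\sum_{i\in S\sm\{1\}}|A_i\sm Q_i|.$$
The mean of the right side is at least $t^2(k-1)+(t-1)|J|-tD$.

Let $\mathbf{1}_x$ be the incidence vector of the letters of $x$ outside $Q$. For $i\ge2$ define $v_i(j,b)=\Pr[x_{i,j}=b]$ if $j\notin Q\cup Q_i$, and $v_i(j,b)=0$ otherwise. Regularity gives $\|v_i\|^2\le D$ in the Euclidean norm. The expected number of collisions outside $Q$ is at most $\langle v_i,v_l\rangle\le D$ for the pair $x_i,x_l$ with $i,l\ge2$, and at most $\langle v_i,\mathbf{1}_x\rangle$ for the pair $x,x_i$. Put $g_y=\sum_{i\ge2}v_i$ and $B=3t^2D$. Then $g_y$ has nonnegative entries, it does not depend on $x$, and Lemma \ref{score} yields
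\begin{equation}\label{linear}
|A(y,x)\sm Q|\le B+\langle g_y,\mathbf{1}_x\rangle,\qquad\|g_y\|\le B.
\end{equation}

Now let $\ma{K}$ be a $Q$-class of $\ma{C}_Q$ with the coordinates in $Q$ removed, let $\ell=N-k+1$, and let $R=\lc4B^2\rc$. Suppose that tameness fails at $y\in\ma{K}$. Then the sum of $I(x,y)$ over the words $x\ne y$ with $I(x,y)>R$ exceeds $\ell$. Let $\rho$ be the distribution on these words proportional to $I(x,y)$, so that $\rho(x)\le I(x,y)/\ell$. Put $T=\sum_x\rho(x)I(x,y)>R$ and $v=\sum_x\rho(x)\mathbf{1}_x$. By \eqref{linear}, $T\le B+B\|v\|$. Applying \eqref{linear} with each $x$ in the role of $y$, we get
$$\|v\|^2=\sum_{x,x'}\rho(x)\rho(x')I(x,x')\le\ell\sum_x\rho(x)^2+B+B\|v\|\le T+B+B\|v\|\le2B+2B\|v\|.$$
Hence $\|v\|\le2B+1$ and $T\le4B^2\le R$, a contradiction.
\end{proof}

\begin{proof}[\bf{Proof of Theorem \ref{main}}]
Apply Lemma \ref{tame} with $\eta=1/(4t^2)$. Let $\varepsilon\to0$ so slowly that the number $L$ of Lemma \ref{flower} satisfies $L\le N-k+1$ and $Lq^k=o(|\ma{C}|)$. In each $Q$-class of $\ma{C}_Q$, fewer than $Lq$ words fail to be the centre of an $\varepsilon$-flower, since otherwise Lemma \ref{flower} would apply to these words. There are at most $q^{k-1}$ classes. By averaging, some codeword $y$ is a centre for a proportion at least $1-1/(2t^2)$ of the sets $Q$. Fix one flower with centre $y$ for each such $Q$. We restore the coordinates in $Q$ and add them to $Z$. Then (F1)--(F3) still hold, with $Q\s Z$ and $|Z\sm Q|\le R$.

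\emph{Choosing the blocks.} Take uniformly random disjoint $(k-1)$-sets $Q_1,\ldots,Q_{t^2}$. With probability at least $1/2$, every $Q_i$ has a flower $(Z_i,\delta_i,\rho_i)$. For $i\in S$ put $W=W_{i,S}=\bigcup_{l\in S\sm\{i\}}Q_l$, and let $\alpha=t/(t+1)$. Given $Q_i$, the set $W$ is a uniformly random subset of $[N]\sm Q_i$ of a fixed size, which is a proportion $1-\alpha+o(1)$ of that set. We claim that with probability $1-o(1)$ over $W$, independent samples $x,x'$ from $\rho_i$ satisfy
\begin{align}
\Pr[P(x)\cap W=\emptyset]&=\alpha^{\delta_i}+o(1),\label{avoid}\\
\E\Big[\mathbf{1}_{(P(x)\cup P(x'))\cap W=\emptyset}\cdot|\{j\notin W:x,x'\text{ collide at }j\}|\Big]&\le\alpha^{2\delta_i+1}\delta_i+o(1).\label{collide}
\end{align}

Indeed, let $\nu$ be a measure of bounded total mass $|\nu|$ on the $s$-subsets of $[N]\sm Q_i$, where $s$ is bounded, and suppose that the sets containing any given coordinate have mass $o(1)$. A fixed $s$-set misses $W$ with probability $\alpha^s+o(1)$, two disjoint ones do so with probability $\alpha^{2s}+o(1)$, and the intersecting pairs have mass $o(1)$. So the mass of the sets missing $W$ has mean $\alpha^s|\nu|+o(1)$ and variance $o(1)$. By (F1) and (F2) this applies to the law of $P(x)$, and gives \eqref{avoid}.

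In \eqref{collide}, the pairs with $|A(x,x')\sm Z_i|>\delta_i$ contribute at most $(\delta_i+1)\varepsilon$, by (F3). Of the other pairs, those with $P(x)\cap P(x')\ne\emptyset$ contribute at most $\delta_i^2\varepsilon$, by (F2). For each remaining pair and each coordinate $j$ at which it collides, put mass $\rho_i(x)\rho_i(x')$ on the $(2\delta_i+1)$-set $P(x)\cup P(x')\cup\{j\}$. The total mass is at most $\delta_i$, and each coordinate has mass $O(\varepsilon)$ by (F2). This proves \eqref{collide}.

We can therefore fix blocks that all have flowers and satisfy \eqref{avoid} and \eqref{collide} for all $S$ and all $i\in S$. By Lemma \ref{blocks} we can then fix $S$ with $f(Z_i:i\in S)\ge t^2(k-1)$.

\emph{Choosing the coalition.} Independently for $i\in S$, choose $x_i$ from $\rho_i$ conditioned on $P(x_i)\cap W_{i,S}=\emptyset$, and put $A_i=A(y,x_i)$. By \eqref{avoid}, property (F2) holds for $x_i$ with $O(\varepsilon)$ in place of $\varepsilon$. The sets $P(x_l)$ and $Z_l\sm Q_l$ have bounded size. So with probability $1-o(1)$ the sets $P(x_i)$ are disjoint from each other and from $\bigcup_{l\in S}Z_l$, and then
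\begin{equation}\label{gain}
f(A_i:i\in S)\ge t^2(k-1)+t\sum_{i\in S}\delta_i\ge N.
\end{equation}
Let $u_i$ be the vector with entries $\Pr[x_{i,j}=b]$ for $j\in O_S$ and $b\ne y_j$. Dividing \eqref{collide} by the square of \eqref{avoid} gives $\|u_i\|^2\le\alpha\delta_i+o(1)$. Hence the number $\beta_{il}$ of coordinates in $O_S$ at which $x_i$ and $x_l$ collide satisfies
\begin{equation}\label{loss}
\E\beta_{il}=\langle u_i,u_l\rangle\le\frac\alpha2(\delta_i+\delta_l)+o(1)\qquad(i\ne l).
\end{equation}

{\bf Case 1: $t=2$}

Let $S=\{i,l\}$ and $s=\delta_i+\delta_l\ge2$. Lemma \ref{score} and \eqref{gain} show that with probability $1-o(1)$,
$$\beta_{il}\ge4(k-1)+2s-(N-1)=2s-3.$$
By \eqref{loss}, $\E\beta_{il}\le s/3+o(1)$. This is a contradiction, because $2s-3-s/3\ge1/3$.

{\bf Case 2: $t\ge3$}

If two different pairs collide at $j\in O_S$, then some pair $x_i,x_l$ collides at $j$ and some $x_h$ with $h\notin\{i,l\}$ also takes part in a collision at $j$. Given all the words except $x_h$, the latter event has probability $O(\varepsilon)$ for each $j$, by (F2). So by \eqref{loss} the expected number of such coordinates is $o(1)$. Since $k\to\infty$, there is an outcome in which \eqref{gain} holds, fewer than $k$ coordinates of $O_S$ carry a collision, and only one pair collides at each of them.

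Let $U=\bigcup_{i\in S}A_i$ and $n_i=|U|-|A_i|$. Then $n_i\ge(t-1)(k-1)-2R\ge k$, and $\sum_{i\in S}n_i\ge N-|U|$ by \eqref{gain}. Assign each coordinate outside $U$ that carries a collision to an index outside the colliding pair, which exists as $t\ge3$. Then assign the other coordinates outside $U$ so that each $i$ receives at most $n_i$ coordinates in total. Let $w$ copy $y$ on $U$, and copy $x_i$ on the coordinates assigned to $i$. Outside $U$, each symbol of $w$ belongs to only one of the $x_i$. So $w\in desc(\{x_i:i\in S\})$ and $I(w,x_i)\le|A_i|+n_i=I(w,y)$ for all $i\in S$. This contradicts traceability and completes the proof.
\end{proof}

\section{The leading constant}

Chen \cite{Chen} asked for the value of $\lambda(N,t)=\limsup_{q\to\infty}M_{TA}(N,q,t)/q^k$. By \eqref{RS} it is at least $1$, and it is known that $\lambda(3,2)=3/2$ and $\lambda(4,2)=3$ \cite{BEN,CC}. For every $t$ and $k$, we solve this problem at the shortest length with exponent $k$.

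\begin{theorem}\label{exact}
Let $N=t^2(k-1)+1$, and let $q$ be sufficiently large in terms of $N$ and $t$. Then $M_{TA}(N,q,t)\le q^k$, and the $t$-TA codes of size $q^k$ are exactly the MDS codes of that size. In particular, $M_{TA}(N,q,t)=q^k$ for all large prime powers $q$, and $\lambda(N,t)=1$.
\end{theorem}

On the other hand, MDS codes are not optimal for large $q$ once $N>t^2(k-1)+t$.

\begin{theorem}\label{lower}
Suppose that $s=\lc N/t\rc-1-t(k-1)$ is positive, and put $n=t^2(k-1)+ts+1$. Then
$$\liminf_{q\to\infty}\frac{M_{TA}(N,q,t)}{q^k}\ge\binom nk\Big/\binom{n-s}{k}>1.$$
\end{theorem}

For $N=t+1$ this is the constant $(t+1)/t$ of the constructions in \cite{BEN,ON}.

\subsection{Proof of Theorem \ref{exact}}

We apply the sunflower argument of \cite{Chen} to $(k-1)$-sets and add a counting step. A set of words is a \emph{sunflower} with kernel $Z$ if any two of them agree exactly on $Z$. By the Erd\H{o}s--Rado lemma \cite{ER}, any set of more than $N!(m-1)^N$ words of length $N$ contains a sunflower of size $m$.

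\begin{proof}[\bf{Proof of Theorem \ref{exact}}]
Let $\ma{C}$ be a $t$-TA code, let $m=tN+2$, and let $\ma{B}$ be the set of codewords that agree with another codeword in at least $k$ coordinates. Say that a $(k-1)$-set $Q$ is \emph{bad} for $y$ if $y$ lies in no sunflower of size $m$ inside its $Q$-class.

We claim that every $y\in\ma{B}$ has a bad set. Suppose not, and choose $x_1\ne y$ so that $a=I(x_1,y)\ge k$ is as large as possible. For $i=2,\ldots,t$, take a $(k-1)$-set containing as many coordinates outside $\bigcup_{l<i}A(y,x_l)$ as possible, and a sunflower of size $m$ through $y$ in the corresponding class. A letter not used by $y$ is used by at most one word of this sunflower. So it contains a word $x_i\ne y$ that collides with none of $x_1,\ldots,x_{i-1}$. The set $U=\bigcup_iA(y,x_i)$ is not $[N]$, since $y$ is not a descendant of the $x_i$. Hence $|U|\ge a+(t-1)(k-1)$, and
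$$f(A(y,x_1),\ldots,A(y,x_t))\ge(t+1)|U|-ta\ge a+(t^2-1)(k-1)\ge N.$$
This contradicts Lemma \ref{score} and proves the claim.

Choose $Q$ that is bad for at least $|\ma{B}|/\binom N{k-1}$ words of $\ma{B}$. A $Q$-class contains at most $N!(m-1)^N$ of these words, so they meet at least $|\ma{B}|/c$ classes, where $c=\binom N{k-1}N!(m-1)^N$. A word outside $\ma{B}$ agrees with every other word of its $Q$-class exactly on $Q$. So every class has at most $q$ words outside $\ma{B}$. If the class contains a word $y\in\ma{B}$ for which $Q$ is bad, then it has fewer than $m$ words outside $\ma{B}$, because these words form a sunflower with $y$. For $q>m+c$ we obtain
$$|\ma{C}|\le q^k-(q-m)|\ma{B}|/c+|\ma{B}|\le q^k.$$
Equality forces $\ma{B}=\emptyset$, which means that $\ma{C}$ is an MDS code. Conversely, an MDS code of size $q^k$ has minimum distance $N-k+1>(1-1/t^2)N$, so it is a $t$-TA code.
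\end{proof}

\subsection{Proof of Theorem \ref{lower}}

As in \cite{BEN,ON}, we reserve one symbol that may be shared freely. The other symbols are packed by a hypergraph matching, a method used for frameproof codes in \cite{LMS}. We need the theorem of Frankl, R\"odl and Pippenger \cite{FR,PS}: a $D$-regular hypergraph of fixed uniformity, with $D\to\infty$ and all codegrees $o(D)$, has a matching that covers all but a proportion $o(1)$ of its vertices.

\begin{proof}[\bf{Proof of Theorem \ref{lower}}]
Since $n\le N$, it suffices to construct a code of length $n$. Fix a symbol $0\in F$, and note that $n-s>k$. Take as vertices the $\binom nk(q-1)^k$ assignments of nonzero symbols to $k$ coordinates. Each word with exactly $s$ zeros defines an edge, consisting of the $\binom{n-s}k$ assignments that it extends. This hypergraph is regular of degree $\binom{n-k}s(q-1)^{n-s-k}$, and its codegrees are $O(q^{n-s-k-1})$. An almost perfect matching gives $(1-o(1))q^k\binom nk/\binom{n-s}k$ words, any two of which have a common nonzero symbol in at most $k-1$ coordinates.

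Let $w$ be a descendant of at most $t$ of these words. Any other codeword agrees with $w$ in at most $s+t(k-1)$ coordinates. Some member of the coalition agrees with $w$ in at least $\lc n/t\rc=s+t(k-1)+1$ coordinates. So the code is a $t$-TA code.
\end{proof}

\section{Concluding remarks}

We have shown that the bound proposed by Blackburn, Etzion and Ng holds with a constant depending only on the strength, for all lengths and alphabets. Two problems are left open.

The first concerns the size of $c_t$. The proof of Theorem \ref{main} uses limiting arguments, and we have not extracted an explicit value. The codes of \cite{CC} show that $c_2\ge3$, and Theorem \ref{lower} shows that $c_t\ge1+1/t$. We do not know whether $c_t$ can be replaced by an absolute constant.

The second is to determine $\lambda(N,t)$ when $N\not\equiv1\pmod{t^2}$. Theorem \ref{lower} is sharp for $(N,t)=(3,2)$ but not for $(4,2)$. Case 2 in the proof of Theorem \ref{main} shows that a coalition of three or more users can avoid isolated collisions, which two users cannot do. It is therefore natural to ask whether Theorem \ref{lower} is sharp for all $t\ge3$.

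\begin{thebibliography}{99}

\bibitem{AS} N. Alon and U. Stav, New bounds on parent-identifying codes: the case of multiple parents, \emph{Combin. Probab. Comput.} 13 (2004), 795--807.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{Bl} S. R. Blackburn, Frameproof codes, \emph{SIAM J. Discrete Math.} 16 (2003), 499--510.

\bibitem{BEN} S. R. Blackburn, T. Etzion and S.-L. Ng, Traceability codes, \emph{J. Combin. Theory Ser. A} 117 (2010), 1049--1057.

\bibitem{CH} H. Chang and C.-C. Hsu, Lemmas on traceability codes and an upper bound for 4-traceability, \emph{Des. Codes Cryptogr.} 94 (2026), article 7.

\bibitem{Chen} H.-B. Chen, Asymptotically tight bound for traceability codes of general strength, arXiv:2612.06173, 2026.

\bibitem{CC} H.-B. Chen and G.-Y. Chen, Optimal 2-traceability codes of length 4, \emph{Theoret. Comput. Sci.} 954 (2023), 113800.

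\bibitem{CFN} B. Chor, A. Fiat and M. Naor, Tracing traitors, in \emph{Advances in Cryptology---CRYPTO '94}, Lecture Notes in Comput. Sci. 839, Springer, 1994, 257--270.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{FR} P. Frankl and V. R\"odl, Near perfect coverings in graphs and hypergraphs, \emph{European J. Combin.} 6 (1985), 317--326.

\bibitem{LMS} M. Liu, Z. Ma and C. Shangguan, Near optimal constructions of frameproof codes, arXiv:2402.07711, 2024.

\bibitem{ON} S. Owen and S.-L. Ng, A note on an upper bound of traceability codes, \emph{Australas. J. Combin.} 62 (2015), 140--146.

\bibitem{PS} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} 51 (1989), 24--42.

\bibitem{SMG} C. Shangguan, J. Ma and G. Ge, New results for traitor tracing schemes, arXiv:1610.07719, 2016. See also: New upper bounds for parent-identifying codes and traceability codes, \emph{Des. Codes Cryptogr.} 86 (2018), 1727--1737.

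\bibitem{SSW} J. N. Staddon, D. R. Stinson and R. Wei, Combinatorial properties of frameproof and traceability codes, \emph{IEEE Trans. Inform. Theory} 47 (2001), 1042--1049.

\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u{a}du\c{t} and Th. Zink, Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound, \emph{Math. Nachr.} 109 (1982), 21--28.

\end{thebibliography}

\end{document}
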